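# The homology of finite subset spaces beyond graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tuffley computed the homology of the finite subset spaces $\exp_k\Gamma$ of a graph. We extend the structural part of his theorem to all finite connected complexes, and his integral calculation to all suspensions. For every $k$ and in every degree, we compute the mod 2 Betti numbers of $\exp_kX$ for all such complexes $X$, the mod $p$ Betti numbers for all suspensions, and the rational Betti numbers for all closed surfaces. We also improve the best known connectivity bound, and replace Tuffley's nilpotence bound for the pure braid action by an exact description of the image.

## 1. Introduction

Let $X$ be a finite connected CW complex with base point $*$. Write $\exp_kX$ for the space of nonempty subsets of $X$ with at most $k$ elements. Write $E_wX=\exp_{w+1}(X,*)$ for the space of subsets containing $*$ and at most $w$ other points. We use the following maps:

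- the inclusion $i:E_{k-1}X\to\exp_kX$;
- the map $\alpha:\exp_kX\to E_kX$, $A\mapsto A\cup\{*\}$;
- the inclusions $j:\exp_kX\to\exp_{k+1}X$ and $j:E_wX\to E_{w+1}X$.

### Previous results

Let $\Gamma_n$ be a wedge of $n$ circles. Tuffley's main theorem [T1, Theorem 1] says that $\tilde H_*(E_w\Gamma_n)$ is free and concentrated in degree $w$, and gives its rank. It also says that $\tilde H_*(\exp_k\Gamma_n)$ lies in degrees $k-1$ and $k$, where $i_*$ and $\alpha_*$ respectively are isomorphisms, and that $j_*=2i_*\alpha_*$ on $H_k$. He further proves that the image of the pure braid group acting on $H_k(\exp_k\Gamma_n)$ is nilpotent of class at most $\lfloor (n-1)/2\rfloor$.

Beyond graphs, the best results I know of are these.

- Mostovoy [M] computes the rational homology of $\exp_kS^d$, and its integral homology in the top $d$ degrees.
- Tuffley [T2] computes the top two homology groups for closed surfaces. He computes all groups for orientable surfaces when $k=3$, and for $S^2$ when $k\le5$.
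- There are further calculations for $k\le4$ in [Ro, KS, Ta1]. Rational homotopy types are studied in [FT], and the Euler characteristic is computed in [Ta2].
- Mostovoy and Sadykov [MS] prove the conjecture of [T3] that $\exp_kX$ is $(k+r-2)$-connected when $X$ is $r$-connected.

### New results

**Theorem A.** *For every $X$ and $k\geq1$, with integer or field coefficients, there is a natural map $\sigma:\tilde H_*(E_kX)\to\tilde H_*(\exp_kX)$ such that*
$$(\sigma,i_*):\tilde H_*(E_kX)\oplus\tilde H_*(E_{k-1}X)\longrightarrow\tilde H_*(\exp_kX)$$
*is an isomorphism. It satisfies $\alpha_*\sigma=\mathrm{id}$ and $j_*\sigma=2i_*-\sigma j_*$.*

For $a\ge1$ and $b\ge0$, let $S^{a,b}V$ be the kernel of the Koszul differential
$$\kappa:\mathrm{Sym}^aV\otimes\Lambda^bV\to\mathrm{Sym}^{a+1}V\otimes\Lambda^{b-1}V.$$
This is the Schur functor of the hook $(a,1^b)$. Model $X$ by a simplicial set and put $\tilde{\mathbb Z}X=\mathbb Z[X]/\mathbb Z[*]$.

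**Theorem B.** *Suppose the reduced diagonal $X\to X\wedge X$ is null-homotopic, as it is for a suspension. Then*
$$\tilde H_n(E_wX;\mathbb Z)\cong\bigoplus_{0\le b<w/2}\pi_{n-b}\,S^{w-2b,b}(\tilde{\mathbb Z}X).$$
*In particular, for such $X$ the groups $H_*(\exp_kX;\mathbb Z)$ depend only on $H_*(X;\mathbb Z)$.*

Over a field $F=\mathbb F_p$ or $\mathbb Q$ the answer is explicit. Put
$$\mathcal P_X(q,z)=\sum_{k\ge1}\sum_n\dim\tilde H_n(\exp_kX;F)\,q^nz^k.$$

Define multisets $G_n$ of pairs $(d,m)$ as follows. Over $\mathbb Q$, let $G_n=\{(n,1)\}$. Over $\mathbb F_p$, let $G_1=\{(1,1)\}$. Obtain $G_{n+1}$ by replacing each $(d,m)\in G_n$ with $(d+1,m)$ together with, for every $e\ge1$, the pair
$$\big(p^e(d+1),\,p^em\big)\ \text{ if $d$ is odd},\qquad \big(p^{e-1}(pd+2),\,p^em\big)\ \text{ if $d$ is even}.\tag{1}$$
Let $G(X)$ consist of $\dim\tilde H_n(X;F)$ copies of $G_n$ for each $n$.

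The *height* $h$ of $\gamma=(d,m)$ is $2$ if $d$ is odd. If $d$ is even, it is $p$ over $\mathbb F_p$ and $\infty$ over $\mathbb Q$. With $x=q^dz^m$, and reading terms containing $x^\infty$ as zero, put
$$\Phi_{\gamma,\ell}=\begin{cases}\dfrac{1-x^h}{1-x}\cdot\dfrac{1+qxz^m}{1-q^2x^hz^{hm}}&\ell\le m,\\[2ex] \dfrac{1+qx^hz^m}{1-q^2x^hz^{hm}}&m<\ell\le(h-1)m,\\[2ex] 1&\ell>(h-1)m,\end{cases}\qquad\quad \Phi_\ell=\prod_{\gamma\in G(X)}\Phi_{\gamma,\ell}.$$

**Theorem C.** *Suppose that $F=\mathbb F_2$, or that all cup products in $\tilde H^*(X;F)$ vanish. Then*
$$\mathcal P_X(q,z)=\frac{1+z}{1-z}\sum_{\ell\ge1}(1-z^\ell)\,\frac{\Phi_\ell-\Phi_{\ell+1}}{1+qz^\ell}.\tag{2}$$
*For arbitrary $X$ and $F$, the right side is a coefficientwise upper bound for $\mathcal P_X$.*

Thus the mod 2 Betti numbers of $\exp_kX$ depend only on those of $X$. Formula (2) holds over every prime field for all spheres, all suspensions and all closed nonorientable surfaces. The claim of novelty concerns positive characteristic; the rational case is included for completeness.

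For $X=\Gamma_n$ and any $F$, we have $\Phi_1=(1-qz)^{-n}$ and $\Phi_\ell=1$ for $\ell\geq2$. So Theorems A and C contain Tuffley's Theorem 1. For $X=S^2$ over $\mathbb F_2$, the coefficient of $z^3$ in (2) is $2q^4+q^5+q^6$, in agreement with [T2]. The coefficient of $z^6$ is $q^7+3q^8+2q^9+q^{10}+q^{12}$.

Let $\Sigma_g$ be the closed orientable surface of genus $g$. Put $\eta_{a,b}=\binom{2g+b}{a+b}\binom{a+b-1}{b}$ for $a\ge1$, and $\eta_{a,b}=0$ for $a\le0$. Write $t_+=\max(t,0)$.

**Theorem D.** *Over $\mathbb Q$,*
$$\mathcal P_{\Sigma_g}=\frac{1+z}{1-q^2z}\Big(q^2z+\sum_{a\ge1,\,b\ge0}(qz)^{a+2b}\big[(\eta_{a,b}-\eta_{a-2,b})_++q^3z^2(\eta_{a,b}-\eta_{a+2,b})_+\big]\Big).$$

The coefficient of $z^3$ agrees with [T2, Theorem 5]. For the torus it is $q^2+5q^3+4q^4+2q^5+q^6$.

**Theorem E.** *Let $X$ be $r$-connected, with $r\ge1$, and let $k\ge2$. Let $\rho$ be the least prime power with $2\rho\ge k$, counting $1$ as a prime power. Then $\exp_kX$ is*
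$$\big(\min\{2\rho+r,\;k+2r\}-2\big)\text{-connected}.$$
*If $2\rho\le k+r$, this is sharp for $X=S^{r+1}$. In particular, for $r\geq1$ the bound $k+r-2$ of [MS] is optimal exactly when $k$ is twice a prime power.*

**Theorem F.** *The image of the pure braid group $PB_n$ in $\mathrm{Aut}\,H_k(\exp_k\Gamma_n;\mathbb Z)$ is abelian. It is trivial if $k\le2$, if $n\le2$, or if $n=3$ and $k$ is even. In all other cases it is free abelian of rank $\binom n2-1$, and the kernel in $PB_n$ is generated by the commutator subgroup and the full twist.*

Two things are not done here. I do not give a closed formula for the orders of the cyclic summands in Theorem B. For $\Sigma_g$ with $g\ge1$ at odd primes, I obtain only the upper bound in Theorem C.

**Sources of ideas.** The model in §3 is a one-parameter deformation of Randal-Williams's presentation of compactified configuration spaces as symmetric products modulo the diagonal [RW]. Section 4 uses Cartan's constructions [C]. The mod 2 statement and the Lefschetz argument in §5 have analogues for configuration spaces [BCT, DK]. The shears in §7 are instances of the Johnson action studied by Stavrou [S].

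### Conventions

The functors $\exp_k$ and $E_w$ preserve pointed homotopy equivalences and commute with geometric realization [MS, T2]. We therefore take $X$ to be a finite pointed simplicial set and apply all constructions levelwise. The ground ring $\Bbbk$ is $\mathbb Z$ or a field, and $N$ denotes normalized chains.

We use the Dold–Kan and Eilenberg–Zilber theorems, and two standard facts from [DP]. A weak equivalence of levelwise free simplicial modules is a simplicial homotopy equivalence. Any functor applied levelwise preserves simplicial homotopies.

## 2. A ring of chains: proof of Theorem A

For a pointed set $S$, define
$$U(S)=\Bbbk[t,\,x_s:s\in S]/(x_s^2-tx_s).$$
Grade it by *weight*, with every variable of weight one. The weight $k$ part has basis $t^{k-|A|}x_A$, where $A\subset S$, $|A|\le k$ and $x_A=\prod_{s\in A}x_s$. A map $f$ sends the basis element for $A$ to the one for $f(A)$. Hence, as simplicial modules,
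$$U(X)_k=\Bbbk[\exp_kX]\oplus\Bbbk t^k,$$
and multiplication by $t$ induces $j$.

Put $v=t-x_*$. In the same way, $(U(X)/v)_k=\Bbbk[E_kX]$, with $t^{k-|A|}x_A$ corresponding to $A\cup\{*\}$. The quotient map induces $\alpha$. Since $x_*v=0$, multiplication by $x_*$ defines a map $(U/v)_{k-1}\to U_k$, and this map is $i$.

Now put
$$u=2x_*-t,\qquad \xi_s=x_*-x_s .$$
The change of variables to $u,v,\xi_s$ $(s\ne *)$ is natural for pointed maps. It is invertible over $\mathbb Z$, because $x_*=u+v$ and $t=u+2v$. In the polynomial ring we have
$$x_*^2-tx_*=-v(u+v),\qquad x_s^2-tx_s=\xi_s^2-u\xi_s-v(u+v).$$
Therefore
$$U(S)=R(S)[v]/\big(v(u+v)\big),\qquad\text{where } R(S)=\Bbbk[u,\,\xi_s:s\in S]/(\xi_*,\ \xi_s^2-u\xi_s).$$
So $R$ is a natural subring of $U$ that maps isomorphically onto $U/v$. In particular,
$$R(X)_w\cong\Bbbk[E_wX],\quad\text{and multiplication by $u$ induces } j.\tag{3}$$

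The $R$-module $U$ is free on $1$ and $x_*=u+v$. Thus $U_k=R_k\oplus x_*R_{k-1}$. Take the kernels of the maps induced by $X\to *$. This replaces the three terms by the reduced chains of $\exp_kX$, $E_kX$ and $E_{k-1}X$.

Let $\sigma$ be induced by $R_k\subset U_k$. The splitting and the identity $\alpha_*\sigma=\mathrm{id}$ follow. The identity $t=2x_*-u$ gives $j_*\sigma=2i_*-\sigma j_*$. ∎

## 3. A Koszul model: proof of Theorem B

Let $M$ and $L$ be levelwise free simplicial modules. Put $B=\Bbbk[u]\otimes\mathrm{Sym}\,M$, with $u$ and $M$ of weight one. Let $\psi:L\to B_2$ be a simplicial linear map into the weight two part.

Form the Koszul complex $B\otimes\Lambda L$ of $\psi$ levelwise, and let $K(\psi)$ be the total complex of its normalization. The factor $\Lambda^bL$ has weight $2b$ and adds $b$ to the homological degree. So $K(\psi)$ is a weight-graded complex of $\Bbbk[u]$-modules.

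**Lemma 1.** *Weak equivalences $M\to M'$ and $L\to L'$ compatible with $\psi$ and $\psi'$ induce a quasi-isomorphism $K(\psi)\to K(\psi')$. Homotopic maps $\psi_0,\psi_1$ have quasi-isomorphic Koszul complexes.*

*Proof.* Filter by the exterior degree $b$. The filtration is finite in each weight. Its quotients are sums of shifts of $N(\mathrm{Sym}^aM\otimes\Lambda^bL)$, and on these the map is a homotopy equivalence. For the second statement, take a homotopy $L\otimes\Bbbk[\Delta^1]\to B_2$ and apply the first statement to the two end inclusions of $L$. ∎

From now on, $L=M=\Bbbk[X]/\Bbbk[*]$, with basis $\xi_s$ indexed by the simplices $s\neq *$. Define $\delta:M\to\mathrm{Sym}^2M$ on this basis by $\delta(\xi_s)=\xi_s^2$. It is simplicial, since simplicial operators send basis elements to basis elements or to zero. Write $u:M\to B_2$ for multiplication by $u$.

**Lemma 2.** *The weight $w$ part of $H_*K(u-\delta)$ is $H_*(E_wX;\Bbbk)$.*

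*Proof.* In each simplicial level, the elements $\xi_s^2-u\xi_s$ are monic polynomials over $\Bbbk[u]$ in distinct variables. They form a regular sequence with quotient $R$. Hence $K(u-\delta)\to NR(X)$ is a quasi-isomorphism. Now apply (3). ∎

**Lemma 3.** *The map $\delta$ is null-homotopic, and hence $K(u-\delta)\simeq K(u)$, in each of these cases:*

1. *the reduced diagonal of $X$ is null-homotopic;*
2. *$\Bbbk$ is a field and cup products in $\tilde H^*(X;\Bbbk)$ vanish;*
3. *$\Bbbk=\mathbb F_2$.*

*Proof.* The module $M\otimes M$ is the reduced chain module of $X\wedge X$. The map $\delta$ factors through the map $M\to M\otimes M$ induced by the reduced diagonal. This proves case 1.

Over a field, a map of simplicial vector spaces is null-homotopic if it vanishes on $\pi_*$. On homology the reduced diagonal is dual to the cup product. This proves case 2.

Over $\mathbb F_2$ we have $\delta(y)=y^2$ for every $y\in M$. Also $\pi_0M=0$, since $X$ is connected. A class in $\pi_nM$ with $n\ge1$ is represented by some $y\in M_n$ all of whose faces vanish. By the simplicial identities, the element $(s_0y)(s_1y)$ has face $d_1$ equal to $y^2$ and all other faces zero. So $y^2$ is a boundary, which proves case 3. ∎

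Give $u^e\,\mathrm{Sym}^aM\otimes\Lambda^bM$ the *polynomial degree* $\nu=a+b$. The differential of $K(u)$ preserves $\nu$, while the term $\delta$ raises it by one. Thus $K(u-\delta)$ has a filtration, finite in each weight, whose associated graded complex is $K(u)$. Over any field $F$ and for any $X$, this gives
$$\dim H_n(E_wX;F)\le\dim H_n\big(K(u)_w\big).\tag{4}$$

**Proof of Theorem B.** By Lemmas 2 and 3 we may use $K(u)$. In each simplicial level, its part of weight $w$ and polynomial degree $\nu\le w$ has differential $\kappa$ and terms
$$u^{w-\nu-b}\,\mathrm{Sym}^{\nu-b}M\otimes\Lambda^bM,\qquad 0\le b\le\min(\nu,w-\nu).$$
The part with $\nu=0$ is the homology of a point.

For $\nu\ge1$ the full Koszul complex $0\to\Lambda^\nu\to\dots\to\mathrm{Sym}^\nu\to0$ of a free module is exact. So our complex is levelwise exact if $w-\nu\ge\nu$. Otherwise it is cut off at $b=w-\nu<w/2$, and its only levelwise homology is $S^{w-2b,b}M$, in exterior degree $b$. Summing over $\nu$ gives the formula.

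The homotopy type of $M$ is determined by $\tilde H_*(X;\mathbb Z)$. Together with Theorem A, this gives the last assertion. ∎

## 4. Field coefficients: proof of Theorem C

Let $\Bbbk=F$. By Theorem A, Lemmas 2 and 3, and (4), it suffices to compute $H_*K(u)$.

### 4.1. Cartan's algebra

We use Cartan's computation of the homology of Eilenberg–Mac Lane spaces [C], keeping track of weights as in [To]. It says that $H=\pi_*\mathrm{Sym}\,M$ is the graded-commutative algebra
$$H\cong\bigotimes_{\gamma\in G(X)}F[\gamma]/(\gamma^h),\tag{5}$$
where $\gamma=(d,m)$ has degree $d$, weight $m$ and height $h$. There is no relation if $h=\infty$.

The shuffle product makes $N\mathrm{Sym}\,M$ a graded-commutative dg algebra in which odd elements square to zero. In characteristic $p$, every element of positive even degree $d$ has zero $p$-th power. Indeed, the symmetric group on $p$ letters freely permutes the $(d,\dots,d)$-shuffles, and the terms in one orbit are equal. Choosing cycles to represent the generators in (5) therefore gives a weight-preserving quasi-isomorphism of dg algebras
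$$H\longrightarrow N\mathrm{Sym}\,M.\tag{6}$$

Here is how the bidegrees in (5) arise. By the Künneth theorem it is enough to treat spheres. For $S^1$ the algebra is exterior on $(1,1)$. Suspending $M$ applies the bar construction to $\mathrm{Sym}\,M$, so by (6) it replaces $H$ with $\mathrm{Tor}^H(F,F)$. In characteristic $p$:

- A factor of height 2 yields a divided power algebra on $(d+1,m)$.
- A factor of height $p>2$ yields an exterior algebra on $(d+1,m)$ tensored with a divided power algebra on $(pd+2,pm)$.

A divided power algebra is a tensor product of algebras of height $p$, generated by the $p^e$-th divided powers. This gives the rule (1).

### 4.2. A small model

Let $H'$ be $H$ with its weights doubled. Let it act on $H[u]$ through the algebra map that sends an element $y$ of original weight $m$ to $u^my$.

**Lemma 4.** *There is an isomorphism $H_*K(u)\cong\mathrm{Tor}^{H'}(H[u],F)$ of $F[u]$-modules, preserving weight and total degree.*

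*Proof.* Let $C$ be $\mathrm{Sym}\,M$ with doubled weights, acting on $B$ through $u:M\to B$. Levelwise, the Koszul resolution and the bar resolution are free $C$-resolutions of $F$. Antisymmetrization $\Lambda^bM\to C^{\otimes b}$ is a natural comparison map between them. So $K(u)$ is quasi-isomorphic to the total complex of $N\mathrm{Bar}(B,C,F)$.

The map (6) and the shuffle map give maps
$$\mathrm{Bar}(H[u],H',F)\to\mathrm{Bar}(NB,NC,F)\to N\mathrm{Bar}(B,C,F).$$
The first respects the module structures because (6) preserves weight. Both are quasi-isomorphisms in each bar degree, and hence on total complexes. ∎

Resolve $F$ over each factor of $H'$ by the standard periodic resolution. Lemma 4 then shows that $H_*K(u)$ is the homology of
$$T=\bigotimes_{\gamma\in G(X)}T_\gamma .$$
The tensor product is over $F[u]$, and only finitely many factors contribute in each weight. The complex $T_\gamma$ has $F[u]$-basis $\gamma^ae_b$, for $0\le a<h$ and $b\ge0$. Its differential is determined by
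$$e_{2b+1}\mapsto u^m\gamma\,e_{2b},\qquad e_{2b+2}\mapsto u^{(h-1)m}\gamma^{h-1}e_{2b+1}.$$
If $h=\infty$, only $e_0$ and $e_1$ occur. The bidegrees (degree, weight) are
$$|e_{2b}|=b\,(hd+2,\;2hm),\qquad |e_{2b+1}|=|e_{2b}|+(d+1,\;2m).\tag{7}$$

### 4.3. Decomposition into blocks

A *block of length $\ell$* is a two-term complex $F[u]\xrightarrow{u^\ell}F[u]$, placed in any bidegree. If its target generator has bidegree $(n,\beta)$, then its source generator has bidegree $(n+1,\beta+\ell)$. Its homology is one copy of $F$ in degree $n$ in each of the weights $\beta,\dots,\beta+\ell-1$. We call $F[u]$ itself a block of length $\infty$.

Up to signs, $T_\gamma$ is the direct sum of the following blocks:

- $F[u]e_0$, of length $\infty$;
- $\gamma^{a-1}e_{2b+1}\mapsto u^m\gamma^ae_{2b}$ for $1\le a<h$, of length $m$;
- $e_{2b+2}\mapsto u^{(h-1)m}\gamma^{h-1}e_{2b+1}$, of length $(h-1)m$.

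By (7), $\Phi_{\gamma,\ell}$ is the generating series of those basis elements of $T_\gamma$ that lie in blocks of length at least $\ell$.

Consider blocks of finite lengths $\ell\le\ell'$. Their tensor product is the cone of $u^{\ell'}$ acting on a shift of the first block. That map is null-homotopic, so the tensor product is isomorphic to a sum of two blocks of length $\ell$. By induction, a tensor product of blocks is a sum of blocks whose length is the minimum of the lengths of the factors.

Hence $T$ is a sum of blocks, and $\Phi_\ell$ counts the basis elements in its blocks of length at least $\ell$. There is exactly one infinite block, and it accounts for $H_0$. The target generators of the blocks of length exactly $\ell$ are counted by
$$\frac{\Phi_\ell-\Phi_{\ell+1}}{1+qz^\ell}.$$
Multiplying by $(1-z^\ell)/(1-z)$ and summing over $\ell$ gives the series for the homology of $K(u)$ in positive degrees. Theorem A supplies the remaining factor $1+z$ in (2). ∎

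Since $u$ induces $j$, in the cases of equality the blocks also give the ranks of all the maps $H_*(E_wX)\to H_*(E_{w'}X)$.

## 5. Closed orientable surfaces: proof of Theorem D

Take $\Bbbk=\mathbb Q$. Split $NM$ as the sum of $V=\tilde H_*(X;\mathbb Q)$ and an acyclic complex. Write $\mathsf S$ for the free graded-commutative algebra. Let $sV$ be a copy of $V$ with weight two and with degrees raised by one.

By Eilenberg–Zilber and the exactness of coinvariants over $\mathbb Q$, the shuffle product gives quasi-isomorphisms
$$\mathsf S^aV\otimes\mathsf S^b(sV)\to N(\mathrm{Sym}^aM\otimes\Lambda^bM)[b].\tag{8}$$
In particular $\pi_*\mathrm{Sym}^2M=\mathsf S^2V$. So $\delta$ is homotopic to the simplicial map $\delta'$ whose normalization is
$$NM\to V\xrightarrow{\delta_*}\mathsf S^2V\to N\mathrm{Sym}^2M.$$
After adjusting the signs of the generators $sy$, we obtain a map of commutative dg algebras
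$$\big(\mathbb Q[u]\otimes\mathsf S(V\oplus sV),\ \ d(sy)=uy-\delta_*y\big)\longrightarrow K(u-\delta').\tag{9}$$
Filtering by $b$ and using (8) shows that it is a quasi-isomorphism. By Lemmas 1 and 2, its source computes $H_*(E_wX;\mathbb Q)$ in weight $w$.

For $X=\Sigma_g$ we have $V=W\oplus\mathbb Qc$, where $W=H_1$ and $c$ is the fundamental class. For degree reasons $\delta_*W=0$. In a symplectic basis, the reduced diagonal sends $c$ to $\pm\sum(a_i\otimes b_i-b_i\otimes a_i)$. So
$$\omega:=\delta_*c=\pm2\sum a_ib_i\in\Lambda^2W.$$

Let $\partial$ be the de Rham differential on $\Lambda W\otimes\mathrm{Sym}(sW)$, given by $\partial(sy)=y$. Put
$$D=\big(\mathbb Q[u]\otimes\Lambda W\otimes\mathrm{Sym}(sW),\ u\partial\big).$$
The source of (9) is the cone of multiplication by $uc-\omega$ on $D[c]$. The cone generator $sc$ has bidegree $(3,2)$.

By the Poincaré lemma, $H_*D=\mathbb Q[u]\oplus Z$, where $uZ=0$ and $Z=\bigoplus_{a\ge1,b\ge0}Z^{a,b}$, with
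$$Z^{a,b}=\ker\big(\partial|_{\Lambda^aW\otimes\mathrm{Sym}^b(sW)}\big)=\partial\big(\Lambda^{a-1}W\otimes\mathrm{Sym}^{b+1}(sW)\big).\tag{10}$$
The space $Z^{a,b}$ has degree and weight $a+2b$. It is the Schur module of shape $(b+1,1^{a-1})$, of dimension $\eta_{a,b}$.

By the Lefschetz theorem for a symplectic vector space, $\omega:\Lambda^eW\to\Lambda^{e+2}W$ is injective for $e\le g-1$ and surjective for $e\ge g-1$. Multiplication by $\omega$ commutes with $\partial$. The first description in (10) shows that $\omega:Z^{a,b}\to Z^{a+2,b}$ is injective for $a\le g-1$. The second shows that it is surjective for $a\ge g$.

So this map always has maximal rank. In position $(a,b)$, the cokernel of $\omega$ on $Z$ has dimension $(\eta_{a,b}-\eta_{a-2,b})_+$, and the kernel has dimension $(\eta_{a,b}-\eta_{a+2,b})_+$.

Finally, apply the snake lemma to multiplication by $uc-\omega$ on
$$0\to Z[c]\to (H_*D)[c]\to\mathbb Q[u,c]\to0.$$
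It acts by $-\omega$ on the left, and injectively by $uc$ on the right. As a bigraded vector space, the homology of the cone is therefore
$$\mathbb Q[u,c]/(uc)\ \oplus\ (Z/\omega Z)[c]\ \oplus\ sc\cdot\ker(\omega|_Z)[c].$$
Discard the powers of $u$, which give $H_0$. Take generating series, noting that $c$ has bidegree $(2,1)$. Multiplying by $1+z$, as Theorem A requires, gives the formula. ∎

## 6. Connectivity: proof of Theorem E

Fix a prime $p$. Then $G_2=\{(2p^e,p^e):e\ge0\}$. Induction using (1) shows that, for $n\ge2$, every $(d,m)\in G_n$ satisfies $d-2m\ge n-2$, with $m$ a power of $p$. Equality occurs for every power $m$ of $p$, by repeating the step $(d,m)\mapsto(d+1,m)$.

Since $X$ is $r$-connected, every $\gamma=(d,m)\in G(X)$ therefore satisfies
$$d\ge2m+r-1.\tag{11}$$
Define the *excess* of a basis element to be its degree minus its weight. By (7) and (11), $\gamma$ and $e_1$ have excess at least $r$. The element $e_2$ has excess $h(d-2m)+2\ge2r$. Hence, in $T_\gamma$:

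- every basis element other than $e_0$ has excess at least $r$;
- every source generator other than $e_1$ has excess at least $2r$.

Suppose that $\tilde H_n(E_wX;\mathbb F_p)\neq0$ for some $w\ge k-1$. By (4), $T$ has a finite block whose source has degree $n+1$ and weight at least $w+1\ge k$. This block is a summand of a tensor product of blocks of the $T_\gamma$. There are two possibilities.

1. Exactly one of those blocks is finite, and its source is $e_1$. Then $2m\ge k$, so $m\ge\rho$. This gives $n+1=d+1\ge2\rho+r$.
2. Otherwise the source has excess at least $2r$, so $n+1\ge k+2r$.

By Theorem A, $\tilde H_n(\exp_kX;\mathbb F_p)=0$ for all $p$ and all $n\le\min\{2\rho+r,k+2r\}-2$. The integral homology is finitely generated, so it vanishes in the same range. The space is simply connected by [MS], because $k+r-2\ge1$. The Hurewicz theorem gives the stated connectivity.

For sharpness, let $X=S^{r+1}$ and choose $p$ so that $\rho$ is a power of $p$. The generator $\gamma=(2\rho+r-1,\rho)$ gives a block $e_1\mapsto u^\rho\gamma$. By Lemma 3,
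$$H_{2\rho+r-1}(E_wX;\mathbb F_p)\ne0\qquad\text{for }\rho\le w<2\rho.$$
The interval $[k/2,k)$ contains a power of 2, so $\rho\le k-1<2\rho$. Take $w=k-1$ and apply Theorem A.

Finally, if $k=2\rho$ the bound equals $k+r-2$ and is sharp. If $k<2\rho$ it is at least $k+r-1$. ∎

## 7. The pure braid group: proof of Theorem F

We use the following results of [T1, §§2.2, 2.4, 3.3, 3.4, 4.2]. Let
$$A=\Lambda(x_1,\dots,x_n)\otimes\mathbb Q[y_1,\dots,y_n],\qquad |x_i|=1,\quad |y_i|=2,\qquad \partial=\sum_i x_i\frac{\partial}{\partial y_i}.$$
Here $x_i$ and $y_i$ are Tuffley's cells $\tilde\sigma_i^1$ and $\tilde\sigma_i^2$. The group $H_k(\exp_k\Gamma_n;\mathbb Z)$ is free abelian, and its rationalization is $\mathcal Z_k=\ker(\partial|_{A_k})$. Braids act through algebra automorphisms of $A$. The standard generator $\tau_i$ acts by
$$x_i\leftrightarrow x_{i+1},\qquad y_i\mapsto y_{i+1},\qquad y_{i+1}\mapsto y_i-2x_ix_{i+1},$$
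and fixes the other generators.

Call an automorphism a *shear* if it fixes each $x_i$ and sends $y_i$ to $y_i+\theta_i$, with $\theta_i\in\Lambda^2(x_1,\dots,x_n)$. The shears form an abelian group, normalized by permutations of the indices. Every braid acts as a shear composed with its underlying permutation. So pure braids act by shears, and the image of $PB_n$ is abelian.

The braid $\tau_1^2$ acts by $y_1\mapsto y_1-2x_1x_2$ and $y_2\mapsto y_2-2x_2x_1$. The standard generators of $PB_n$ are conjugates of $\tau_1^2$, one for each pair of strands. Conjugating a shear by a braid only permutes its indices. Hence a pure braid with linking numbers $\ell_{ij}=\ell_{ji}$ acts by the shear with
$$\theta_i=-2\sum_{m\ne i}\ell_{im}x_ix_m.$$
This shear is the exponential of the nilpotent derivation $\Theta=\sum_i\theta_i\,\partial/\partial y_i$, which commutes with $\partial$. So the braid acts trivially on $\mathcal Z_k$ exactly when $\Theta\mathcal Z_k=0$.

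**Braids that act trivially.** If all the $\ell_{ij}$ equal $\ell$, then $\Theta=2\ell\,(\sum_m x_m)\,\partial$, which vanishes on $\mathcal Z_k$. This covers all pure braids when $n\le2$. If $k\le2$, then $\mathcal Z_k$ involves no $y_i$, so $\Theta$ kills it. If $n=3$ and $k$ is even, then $\mathcal Z_k$ lies in exterior degree 2. In that case $\Theta$ maps it into exterior degree 4, which is zero.

**The remaining cases.** Suppose that $\Theta\mathcal Z_k=0$. Put $e=\lceil k/2\rceil\ge2$. For $\lambda\in\mathbb Q^n$, write $x_\lambda=\sum\lambda_ix_i$, and define $y_\lambda$ and $\theta_\lambda$ in the same way.

If $k$ is odd, then $x_\lambda y_\lambda^{e-1}\in\mathcal Z_k$. Its image under $\Theta$ is $(e-1)\theta_\lambda x_\lambda y_\lambda^{e-2}$, so $\theta_\lambda x_\lambda=0$.

If $k$ is even, then $n\ge4$. Applying $\Theta$ to $x_ax_\lambda y_\lambda^{e-1}\in\mathcal Z_k$ gives $x_a\theta_\lambda x_\lambda=0$ for every $a$. Since $\theta_\lambda x_\lambda$ has exterior degree $3<n$, we again get $\theta_\lambda x_\lambda=0$.

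For $i\neq j$, the coefficient of $\lambda_i\lambda_j$ in this identity is
$$0=\theta_ix_j+\theta_jx_i=-2\sum_{m\ne i,j}(\ell_{im}-\ell_{jm})\,x_ix_mx_j.$$
So $\ell_{im}=\ell_{jm}$ for all distinct $i,j,m$, and all the linking numbers are equal.

The linking numbers identify the abelianization of $PB_n$ with $\mathbb Z^{\binom n2}$, and the full twist maps to $(1,\dots,1)$. The image of $PB_n$ is therefore $\mathbb Z^{\binom n2}/\mathbb Z(1,\dots,1)$, and the kernel is as stated. ∎
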